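\documentclass[10pt,a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{prop}[lma]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{prg}[lma]{}
\newtheorem{dfn}[lma]{Definition}
\newtheorem{rmk}[lma]{Remark}
\newtheorem{exa}[lma]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\sss}{\mathfrak{s}}
\newcommand{\cb}{\overline{\mathfrak{c}}}
\newcommand{\Fr}{Fra\"{i}ss\'{e}}
\DeclareMathOperator{\Cu}{Cu}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{\Fr\ limits of Cuntz semigroups via Baire category}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{\Fr\ theory, Cuntz semigroup, finite-set comparison, Baire category}

\begin{abstract}
We give a short proof of the theorem of Cantier and Vilalta that the limit of a \Fr\ category of Cuntz semigroups is unique, universal and homogeneous. One recursion produces morphisms into the limit, and Baire's theorem shows that a generic morphism between two limits is an isomorphism. No two-sided intertwining is needed. We also show by example that two conventions in the statement cannot be avoided.
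\end{abstract}

\maketitle

\section{Introduction}

The construction of \Fr\ \cite{F54} assembles a class of small structures into a single large one, characterized by universality and homogeneity. It now exists in projective (\cite{IS06}), metric (\cite{Y15}) and categorical (\cite{BK22,K13}) forms, and it has been used to describe several $\mathrm{C}^*$-algebras, the Jiang-Su algebra among them. (See \cite{EFHKKM16,G21,M17}.)

Cantier and Vilalta \cite{CV24} carried the construction over to the category $\Cu$ of abstract Cuntz semigroups from \cite{CEI08}. Their $\Hom$-sets lack the enriched metrics required in \cite{K13}, so they work with the \emph{finite-set comparison} of \cite{C22}. They prove that Cauchy sequences of morphisms converge, first for countably-based domains and then in general, and they develop one- and two-sided approximate intertwinings. Uniqueness, universality and homogeneity then come from three recursive constructions of such intertwinings. The purpose of this note is to reach their main result, \cite[Theorem~3.27]{CV24}, by a shorter route. (Numbering and wording refer to the arXiv version of August 2023.)

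\begin{thm*}[\ref{thm:main}]
Every \Fr\ sequence in a \Fr\ category $\cc\subseteq\Cu$ has a limit $S$ in the completion $\cb$, and the following hold.
\begin{itemize}
\item[(i)] Up to $\cb$-isomorphism, all \Fr\ sequences have the same limit.
\item[(ii)] Every countably-based $D\in\cb$ admits a $\cb$-morphism $D\to S$.
\item[(iii)] Let $\cc\subseteq\dd$ have the almost factorization property. Given $C\in\cc$, morphisms $\alpha,\beta\in\Hom_\dd(C,S)$ and a finite set $F\subseteq C$, some $\cb$-automorphism $\eta$ of $S$ satisfies $\eta\alpha\simeq_F\beta$.
\end{itemize}
\end{thm*}

Two points of the statement need comment. First, an object of $\cb$ comes with a sequence of which it is the limit. Thus (ii) gives a morphism for each such sequence, rather than one morphism induced from all of them at once. Second, \cite{CV24} calls $\eta$ a $\dd$-isomorphism. It is one whenever $\dd$ contains the $\cb$-automorphisms of $S$, for instance if $\dd=\cb$ or if $\dd$ is full. On both points we state what the argument of \cite{CV24} yields, and Section~\ref{sec:examples} shows that the stronger literal readings are false.

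The proof has three steps.
\begin{itemize}
\item[(1)] Finite-set comparison is a uniform structure in which Cauchy sequences converge (Lemma~\ref{lma:complete}).
\item[(2)] Morphisms into a \Fr\ limit extend approximately (Proposition~\ref{prop:extension}). This takes one recursion, whose finite sets are all fixed before any morphism is chosen.
\item[(3)] By (2), every $\cb$-morphism between two \Fr\ limits has approximate left inverses. By Baire's theorem, a generic one also has approximate right inverses, and is then invertible (Theorem~\ref{thm:generic}).
\end{itemize}
Universality is part of (2), while uniqueness and homogeneity both follow at once from (2) and (3).

The convergence statement in (1), and the formula for the limit, are from \cite[Theorem~3.8]{CV24}; we reprove them in a way that needs no countable basis. The uses of amalgamation are the usual ones from \cite{K13}, and the recursion in (2) is that of the abstract Mittag-Leffler theorem (\cite[II.3.5]{Bo66}). Obtaining isomorphisms from Baire's theorem is an old device in other fields; see Edwards' proof of the Bing shrinking criterion \cite{Ed80}, or \cite{BKS00} in ergodic theory. The estimate behind density in (3) is a single step of Elliott's intertwining argument (\cite{El10}). What we add is the combination of these ideas in $\Cu$. We use no result of \cite{CV24}: the only outside facts are the description of inductive limits in $\Cu$, the metrization theorem for uniform spaces, and Baire's theorem.

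\medskip
\textbf{Organization of the paper.} \textbf{Section~\ref{sec:prelim}} fixes the definitions. \textbf{Section~\ref{sec:main}} carries out the three steps and proves the theorem. \textbf{Section~\ref{sec:examples}} contains the two counterexamples, which play no role in the proof.

\section{Preliminaries on Cuntz semigroups and \Fr\ categories}\label{sec:prelim}

This section collects the notions that appear in the theorem. Composition is written as juxtaposition.

\begin{prg}[\textbf{$\Cu$-semigroups}]
In a partially ordered set, $x'\ll x$ means that every increasing sequence with supremum above $x$ has a term above $x'$. A \emph{$\Cu$-semigroup} is a positively ordered commutative monoid in which (O1) increasing sequences have suprema, (O2) each element is the supremum of a $\ll$-increasing sequence, (O3) addition preserves $\ll$, and (O4) addition preserves suprema of increasing sequences. A \emph{$\Cu$-morphism} is a monoid morphism preserving $\leq$, $\ll$ and these suprema.

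By (O2), any pair $x'\ll x$ can be interpolated as $x'\ll z\ll x$. Hence, if $(w_k)_k$ is increasing and $x'\ll\sup_k w_k$, then $x'\ll w_k$ for some $k$. A $\Cu$-semigroup is \emph{countably-based} if it has a countable sup-dense subset or, equivalently, a countable subset containing an element between $x'$ and $x$ whenever $x'\ll x$.
\end{prg}

\begin{prg}[\textbf{Inductive limits}]
Each inductive sequence $(S_i,\sigma_{i,j})$ in $\Cu$ has a limit $S$. We write $\sigma_i\colon S_i\to S$ for the limit maps. They have the following properties. (See \cite[Theorem~2]{CEI08} and \cite[Section~2.1]{R12}.)
\begin{itemize}
\item[(L1)] If $x'\ll x$ in $S$, then $x'\ll\sigma_i(a)\leq x$ for some $i$ and some $a\in S_i$.
\item[(L2)] If $a',a,b\in S_i$ satisfy $a'\ll a$ and $\sigma_i(a)\leq\sigma_i(b)$, then $\sigma_{i,j}(a')\leq\sigma_{i,j}(b)$ for all large $j$.
\end{itemize}
By (L1), $S$ is countably-based if every $S_i$ is.
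\end{prg}

\begin{prg}[\textbf{Finite-set comparison}]
A \emph{test} in a $\Cu$-semigroup $A$ is a finite set $P$ of pairs $(x',x)$ with $x'\ll x$. For $\Cu$-morphisms $\alpha,\beta\colon A\to B$, write $\alpha\simeq_P\beta$ if
\[
\alpha(x')\leq\beta(x)\quad\text{and}\quad\beta(x')\leq\alpha(x)\qquad\text{for all }(x',x)\in P.
\]
The relation $\simeq_F$ of \cite{C22,CV24}, for a finite set $F\subseteq A$, is the case where $P$ consists of all pairs $x'\ll x$ in $F$. Every test is contained in one of this form, so tests may replace finite sets in all the definitions below.

A test $Q$ \emph{refines} $P$ if for each $(x',x)\in P$ there is a chain
\[
x'\leq z_0\ll z_1\ll z_2\ll z_3\ll z_4\leq x\qquad\text{with all }(z_r,z_{r+1})\in Q.
\]
By interpolation, every test has a refinement. We use two immediate rules throughout.
\begin{itemize}
\item[(C1)] If $\alpha\simeq_P\beta$, then $\gamma\alpha\simeq_P\gamma\beta$. Also, $\alpha\gamma\simeq_P\beta\gamma$ if and only if $\alpha\simeq_{\gamma(P)}\beta$.
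\item[(C2)] If $Q$ refines $P$ and $\alpha_0\simeq_Q\alpha_1\simeq_Q\dots\simeq_Q\alpha_r$ with $r\leq4$, then $\alpha_0\simeq_P\alpha_r$.
\end{itemize}
By (C2), the reflexive and symmetric relations $\simeq_P$ are a base for a uniform structure on $\Hom_{\Cu}(A,B)$, which is Hausdorff by (O2). All topological terms refer to this structure. By (C1), composition with a fixed morphism is continuous.
\end{prg}

\begin{dfn}[\cite{CV24}]
A nonempty subcategory $\cc\subseteq\Cu$ is a \emph{\Fr\ category} if it has the following three properties.
\begin{itemize}
\item[(JEP)] Any two objects admit $\cc$-morphisms to a common object.
\item[(NAP)] For $\cc$-morphisms $f\colon A\to B$ and $g\colon A\to B'$ and a test $P$ in $A$, there are $\cc$-morphisms $a\colon B\to V$ and $b\colon B'\to V$ with $af\simeq_P bg$.
\item[(SEP)] There is a subcategory $\sss\subseteq\cc$, with countably many morphisms and with countably-based objects, such that each $\cc$-object has a $\cc$-morphism to an $\sss$-object. Moreover, for a $\cc$-morphism $f\colon A\to C$ with $A\in\sss$ and a test $P$ in $A$, there are a $\cc$-morphism $g\colon C\to T$ and an $\sss$-morphism $\tau\colon A\to T$ with $gf\simeq_P\tau$.
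\end{itemize}
A \emph{\Fr\ sequence} is a $\cc$-sequence $(S_i,\sigma_{i,j})$ of countably-based objects such that, for every $\cc$-morphism $f\colon S_i\to C$ and test $P$ in $S_i$, there are $j\geq i$ and a $\cc$-morphism $g\colon C\to S_j$ with $gf\simeq_P\sigma_{i,j}$. We call its limit a \emph{\Fr\ limit}.
\end{dfn}

\begin{prg}[\textbf{The completion}]
An object of $\cb$ is a $\Cu$-semigroup together with a \emph{presentation} as the limit of a $\cc$-sequence. The objects $C,D,S$ are always presented by $(C_i,\gamma_{i,j})$, $(D_i,\delta_{i,j})$, $(S_i,\sigma_{i,j})$. An object of $\cc$ is presented by the constant sequence, and a \Fr\ limit by its \Fr\ sequence.

A \emph{one-sided approximate intertwining} from $D$ to $S$ is a sequence of $\cc$-morphisms $f_n\colon D_n\to S_{\varphi(n)}$, with $\varphi$ strictly increasing, such that each test $P$ in each $D_i$ satisfies
\[
f_m\delta_{i,m}\simeq_P\sigma_{\varphi(n),\varphi(m)}f_n\delta_{i,n}\qquad\text{for all large }n\text{ and all }m\geq n.
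\]
It \emph{induces} the $\Cu$-morphism $\alpha\colon D\to S$ if $\lim_n\sigma_{\varphi(n)}f_n\delta_{i,n}=\alpha\delta_i$ for every $i$. The \emph{$\cb$-morphisms} are the morphisms induced in this way.

Finally, let $\dd$ be a subcategory of $\Cu$ containing $\cc$ in which $\cc$-sequences have limits; as in \cite{CV24}, these are understood to be their limits in $\Cu$. The inclusion $\cc\subseteq\dd$ has the \emph{almost factorization property} if, for every such limit $S$, every $\dd$-morphism $\alpha\colon C\to S$ with $C\in\cc$, and every test $P$ in $C$, some $\cc$-morphism $f\colon C\to S_j$ satisfies $\sigma_jf\simeq_P\alpha$.
\end{prg}

\section{\Fr\ limits of Cuntz semigroups}\label{sec:main}

We first study the spaces of morphisms, then extend morphisms into a \Fr\ limit, and finally apply Baire's theorem. Throughout, $\cc$ is a \Fr\ category.

\subsection{Comparison of $\Cu$-morphisms}

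\begin{lma}\label{lma:complete}
Every Cauchy sequence $(\alpha_n)_n$ in $\Hom_{\Cu}(A,B)$ converges.
\end{lma}
\begin{proof}
For $x\in A$, set
\[
L(x):=\{y\in B\mid\text{there is }x'\ll x\text{ such that }y\leq\alpha_n(x')\text{ for all large }n\}.
\]
Take a $\ll$-increasing sequence $(x_k)_k$ with supremum $x$, and indices $n_0<n_1<\dots$ such that $\alpha_m(x_k)\leq\alpha_n(x_{k+1})$ for $m,n\geq n_k$. The elements $y_k:=\alpha_{n_k}(x_k)$ increase and lie in $L(x)$. They are cofinal in $L(x)$, because any $x'\ll x$ is below some $x_k$, and $\alpha_n(x_k)\leq y_{k+1}$ for large $n$. So we may define
\[
\alpha(x):=\sup L(x)=\sup_k\alpha_{n_k}(x_k).
\]
The map $L$ is monotone, and $L(\sup_kw_k)=\bigcup_kL(w_k)$ for increasing $(w_k)_k$. Hence $\alpha$ preserves order and suprema. Clearly $\alpha(0)=0$. Given sequences $(x_k)_k$ and $(w_k)_k$ for $x$ and $w$, we can use $(x_k+w_k)_k$ for $x+w$, with the same indices $n_k$ for all three. Thus $\alpha$ is additive by (O4).

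Let $x'\ll z\ll x$, and take $N$ such that $\alpha_m(x')\leq\alpha_n(z)$ for $m,n\geq N$. For $n\geq N$, it follows that $\alpha_n(x')\in L(x)$ and that $\alpha_n(x)$ is an upper bound of $L(x')$. Therefore
\[
\alpha_n(x')\leq\alpha(x)\quad\text{and}\quad\alpha(x')\leq\alpha_n(x)\qquad\text{for large }n.
\]
Applied to the outer pairs in $x'\ll z'\ll z\ll x$, this gives $\alpha(x')\leq\alpha_n(z')\ll\alpha_n(z)\leq\alpha(x)$. So $\alpha$ is a $\Cu$-morphism, and the last display says that $\alpha_n\to\alpha$.
\end{proof}

\begin{lma}\label{lma:tests}
Let $D$ be the limit of a sequence $(D_i,\delta_{i,j})$ in $\Cu$.
\begin{itemize}
\item[(i)] Every test in $D$ is refined by $\delta_i(R)$ for some test $R$ in some $D_i$.
\item[(ii)] If $D$ is countably-based, there are tests $B_n$ in $D_n$, with $\delta_{n,n+1}(B_n)\subseteq B_{n+1}$, such that for every test $P$ in any $D_i$, the test $B_n$ refines $\delta_{i,n}(P)$ for all large $n$. We call $(B_n)_n$ an \emph{exhaustion}.
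\end{itemize}
\end{lma}
\begin{proof}
In both parts it is enough to treat one pair at a time.

(i) Given $x'\ll x$ in $D$, take $a\in D_j$ with $x'\ll\delta_j(a)\leq x$, and a $\ll$-increasing sequence $(a_k)_k$ with supremum $a$. Then $x'\leq\delta_j(a_k)$ for some $k$, and $a_k\ll\dots\ll a_{k+4}$ gives the required chain.

(ii) Now countably many elements $a$ serve for all pairs in $D$. Fix a sequence $(a_k)_k$ for each, and choose increasing tests $B_n$ that eventually contain the image of each of the countably many pairs $(a_k,a_{k+1})$. Let $x'\ll x$ in $D_i$, and take $x'\ll y\ll x$. As in (i), one of our elements $a\in D_j$ satisfies $\delta_i(y)\leq\delta_j(a_k)$ for some $k$, and $\delta_j(a)\leq\delta_i(x)$. Since $x'\ll y$ and $a_{k+4}\ll a$, (L2) gives $\delta_{i,n}(x')\leq\delta_{j,n}(a_k)$ and $\delta_{j,n}(a_{k+4})\leq\delta_{i,n}(x)$ for large $n$.
\end{proof}

In particular, a countably-based $A$ has an exhaustion as the limit of the constant sequence, so the uniform structure of $\Hom_{\Cu}(A,B)$ has a countable base. A Hausdorff uniform structure with a countable base is induced by a metric (\cite[Chapter~6]{Ke55}). By Lemma~\ref{lma:complete}, \emph{$\Hom_{\Cu}(A,B)$ is then a complete metric space}.

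\subsection{Approximable morphisms}

We will work with the following description of $\cb$-morphisms, which involves no diagrams.

\begin{dfn}
Let $D,S\in\cb$ and $A\in\cc$. A \emph{finite-stage} morphism $A\to S$ is one of the form $\sigma_jf$ with $f\in\Hom_\cc(A,S_j)$. A $\Cu$-morphism $\alpha\colon D\to S$ is \emph{approximable} if each $\alpha\delta_i$ lies in the closure of the finite-stage morphisms $D_i\to S$.
\end{dfn}

The approximable morphisms form a closed subset of $\Hom_{\Cu}(D,S)$. Identities are approximable, and so are composites of approximable morphisms, by (C1) and (C2). The almost factorization property says that $\dd$-morphisms from $\cc$-objects to limits of $\cc$-sequences are approximable.

\begin{lma}\label{lma:induced}
Every $\cb$-morphism is approximable. Conversely, if $D$ is countably-based, every approximable $\alpha\colon D\to S$ is a $\cb$-morphism.
\end{lma}
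\begin{proof}
The first claim is clear. For the second, take an exhaustion $(B_n)_n$ and tests $Q_n$ refining $B_n$ with $\delta_{n,n+1}(Q_n)\subseteq Q_{n+1}$. Choose finite-stage morphisms $u_n=\sigma_{\varphi(n)}f_n$ with $u_n\simeq_{Q_n}\alpha\delta_n$. For $n\leq m$ we have $u_m\delta_{n,m}\simeq_{Q_n}\alpha\delta_n\simeq_{Q_n}u_n$. So, if $(x',x)\in B_n$ has the chain $z_0,\dots,z_4$ in $Q_n$, then
\[
u_m\delta_{n,m}(z_1)\leq u_n(x)\quad\text{and}\quad u_n(z_1)\leq u_m\delta_{n,m}(x).
\]
By (L2), these inequalities hold in some $S_l$ once $z_1$ is replaced by $x'$. For each $m$ there are finitely many of them. For $m=1,2,\dots$ in turn, replace $f_m$ by $\sigma_{\varphi(m),l}f_m$ with $l$ large, which leaves $u_m$ unchanged. Then $\varphi$ is strictly increasing, and $f_m\delta_{n,m}\simeq_{B_n}\sigma_{\varphi(n),\varphi(m)}f_n$ for $n\leq m$. As $(B_n)_n$ is an exhaustion, $(f_n)_n$ is a one-sided approximate intertwining. It induces $\alpha$ because $u_n\simeq_{B_n}\alpha\delta_n$.
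\end{proof}

\subsection{Extending morphisms into a \Fr\ limit}

\begin{lma}\label{lma:extension}
Let $S$ be a \Fr\ limit and let $D\in\cb$ be countably-based.
\begin{itemize}
\item[(i)] Given a $\cc$-morphism $f\colon A\to B$, a finite-stage $v\colon A\to S$ and a test $P$ in $A$, there is a finite-stage $u\colon B\to S$ with $uf\simeq_Pv$.
\item[(ii)] Given a finite-stage $u\colon D_k\to S$ and a test $P$ in $D_k$, there is an approximable $\alpha\colon D\to S$ with $\alpha\delta_k\simeq_Pu$.
\end{itemize}
\end{lma}
\begin{proof}
In both parts, let $Q$ refine $P$.

(i) Write $v=\sigma_jg$. By (NAP), there are $\cc$-morphisms $a\colon B\to V$ and $b\colon S_j\to V$ with $af\simeq_Qbg$. The \Fr\ property gives $c\colon V\to S_l$ with $cb\simeq_{g(Q)}\sigma_{j,l}$. Then $u:=\sigma_lca$ satisfies $uf\simeq_Q\sigma_lcbg\simeq_Qv$.

(ii) Take an exhaustion $(B_n)_n$. Let $P_k$ refine $Q\cup B_k$, and for $n\geq k$ let $P_{n+1}$ refine $\delta_{n,n+1}(P_n)\cup B_{n+1}$. Starting from $u_k:=u$, use (i) to choose finite-stage morphisms $u_n\colon D_n\to S$ with $u_{n+1}\delta_{n,n+1}\simeq_{P_n}u_n$. We claim that
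\begin{equation}\label{eq:tail}
u_m\delta_{n,m}\simeq_Ru_n\qquad\text{whenever }m\geq n\geq k\text{ and }P_n\text{ refines }R.
\end{equation}
This is trivial for $m=n$. For $m>n$, induction on $m-n$, applied to the test $\delta_{n,n+1}(P_n)$, gives $u_m\delta_{n,m}\simeq_{P_n}u_{n+1}\delta_{n,n+1}\simeq_{P_n}u_n$, and the claim follows.

In particular, $u_m\delta_{n,m}\simeq_{B_n}u_n\simeq_{B_n}u_{m'}\delta_{n,m'}$ for $m,m'\geq n\geq k$. Since $(B_n)_n$ is an exhaustion, $(u_m\delta_{i,m})_m$ is Cauchy for every $i$. Let $\alpha_i$ be its limit. By continuity $\alpha_j\delta_{i,j}=\alpha_i$, so there is a $\Cu$-morphism $\alpha\colon D\to S$ with $\alpha\delta_i=\alpha_i$ for all $i$. It is approximable by construction. Finally, \eqref{eq:tail} gives $\alpha\delta_k\simeq_Qu_m\delta_{k,m}\simeq_Qu$ for large $m$.
\end{proof}

\begin{prop}\label{prop:extension}
Let $S$ be a \Fr\ limit and let $C,D\in\cb$, with $D$ countably-based. Then there exists an approximable morphism $D\to S$. Moreover, given approximable $\phi\colon C\to D$ and $\psi\colon C\to S$ and a test $P$ in $C$, there is an approximable $\alpha\colon D\to S$ with $\alpha\phi\simeq_P\psi$.
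\end{prop}
\begin{proof}
By (JEP), $D_0$ and $S_0$ map to a common object, which maps to some $S_j$ by the \Fr\ property. So there is a finite-stage morphism $D_0\to S$, and Lemma~\ref{lma:extension}~(ii) gives the first claim.

For the second, Lemma~\ref{lma:tests}~(i) shows that it suffices to obtain $\alpha\phi\gamma_i\simeq_R\psi\gamma_i$ for a given test $R$ in some $C_i$. Let $Q$ refine $R$. Choose a $\cc$-morphism $f\colon C_i\to D_k$ with $\phi\gamma_i\simeq_Q\delta_kf$, and a finite-stage $v$ with $v\simeq_Q\psi\gamma_i$. Lemma~\ref{lma:extension} provides a finite-stage $u$ with $uf\simeq_Qv$, and then an approximable $\alpha$ with $\alpha\delta_k\simeq_{f(Q)}u$. Hence
\[
\alpha\phi\gamma_i\simeq_Q\alpha\delta_kf\simeq_Quf\simeq_Qv\simeq_Q\psi\gamma_i.\qedhere
\]
\end{proof}

\subsection{Generic morphisms between \Fr\ limits}

From here on the inductive sequences are no longer needed.

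\begin{thm}\label{thm:generic}
Let $S$ and $T$ be \Fr\ limits, and let $X$ be the space of approximable morphisms $T\to S$. Then every element of $X$ is an order-embedding, and the isomorphisms with approximable inverse are comeagre, hence dense, in $X$.
\end{thm}
\begin{proof}
Both $S$ and $T$ are countably-based. So $X$ is a complete metric space, being closed in $\Hom_{\Cu}(T,S)$. Proposition~\ref{prop:extension}, with $\psi$ an identity, gives the following.
\begin{itemize}
\item[($*$)] For every approximable morphism $\alpha$ between \Fr\ limits and every test $P$ in its domain, there is an approximable $\beta$ with $\beta\alpha\simeq_P\id$.
\end{itemize}

\emph{Every $\alpha\in X$ is an order-embedding.} Suppose that $\alpha(x)\leq\alpha(y)$, and let $x'\ll z\ll x$. Since $\alpha(z)\ll\alpha(y)$, there is $y'\ll y$ with $\alpha(z)\leq\alpha(y')$. Applying ($*$) to the test $\{(x',z),(y',y)\}$, we get $x'\leq\beta\alpha(z)\leq\beta\alpha(y')\leq y$. As $x'\ll x$ was arbitrary, $x\leq y$.

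\emph{Approximate right inverses are generic.} For a test $G$ in $S$, let $U_G$ be the interior in $X$ of
\[
\{\alpha\in X\mid\alpha\beta\simeq_G\id_S\text{ for some approximable }\beta\colon S\to T\}.
\]
To see that $U_G$ is dense, take $\alpha\in X$ and a test $P$ in $T$. Let $P'$ refine $P$ and let $G'$ refine $G$. Using ($*$) twice, find an approximable $\beta\colon S\to T$, and then $\alpha'\in X$, such that
\[
\beta\alpha\simeq_{P'}\id_T\quad\text{and}\quad\alpha'\beta\simeq_{G'\cup\alpha(P')}\id_S.
\]
Then $\alpha'\simeq_{P'}\alpha'\beta\alpha\simeq_{P'}\alpha$, so $\alpha'\simeq_P\alpha$. Further, every $\theta\in X$ with $\theta\simeq_{\beta(G')}\alpha'$ satisfies $\theta\beta\simeq_{G'}\alpha'\beta\simeq_{G'}\id_S$. Hence $\alpha'\in U_G$.

\emph{Conclusion.} Let $(G_n)_n$ be an exhaustion of $S$, taken for the constant sequence. The set $\bigcap_nU_{G_n}$ is comeagre, and it is dense by Baire's theorem. For $\alpha$ in this set, there are approximable $\beta_n$ with $\alpha\beta_n\to\id_S$. Since $(\alpha\beta_n)_n$ is Cauchy and $\alpha$ is an order-embedding, $(\beta_n)_n$ is Cauchy. Its limit $\beta$ is approximable and satisfies $\alpha\beta=\id_S$. As $\alpha$ is injective, $\beta=\alpha^{-1}$.
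\end{proof}

\begin{thm}\label{thm:main}
Every \Fr\ sequence in $\cc$ has a limit $S$ in $\cb$, and the following hold.
\begin{itemize}
\item[(i)] Up to $\cb$-isomorphism, all \Fr\ sequences have the same limit.
\item[(ii)] Every countably-based $D\in\cb$ admits a $\cb$-morphism $D\to S$.
\item[(iii)] Let $\cc\subseteq\dd$ have the almost factorization property. Given $C\in\cc$, morphisms $\alpha,\beta\in\Hom_\dd(C,S)$ and a finite set $F\subseteq C$, some $\cb$-automorphism $\eta$ of $S$ satisfies $\eta\alpha\simeq_F\beta$.
\end{itemize}
If $\dd$ contains the $\cb$-automorphisms of $S$, then $\eta$ is a $\dd$-isomorphism.
\end{thm}
\begin{proof}
By Lemma~\ref{lma:induced}, on countably-based domains the $\cb$-morphisms are exactly the approximable ones. Let $S$ be the limit in $\Cu$. The maps $\sigma_i$ are approximable, and a $\Cu$-morphism $\theta$ defined on $S$ is approximable precisely when every $\theta\sigma_i$ is. So $S$ is also the limit in $\cb$.

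Part (ii) is the first claim of Proposition~\ref{prop:extension}. In particular, the space $X$ of Theorem~\ref{thm:generic} is nonempty, which gives (i).

In (iii), the morphisms $\alpha$ and $\beta$ are approximable. Let $Q$ refine the test given by $F$. Proposition~\ref{prop:extension} gives an approximable $\theta\colon S\to S$ with $\theta\alpha\simeq_Q\beta$, and Theorem~\ref{thm:generic} gives a $\cb$-automorphism $\eta$ with $\eta\simeq_{\alpha(Q)}\theta$. Thus $\eta\alpha\simeq_Q\theta\alpha\simeq_Q\beta$, and so $\eta\alpha\simeq_F\beta$.
\end{proof}

Note that in (ii) the terms $D_i$ need not be countably-based. We have not used (SEP) so far. Its role is to guarantee that \Fr\ sequences exist, and we include the standard argument (cf.\ \cite{CV24,K13}).

\begin{prop}
The category $\cc$ has a \Fr\ sequence.
\end{prop}
\begin{proof}
Fix an exhaustion of each $\sss$-object, and start with any $S_0\in\sss$. Each term $S_i\in\sss$ that we construct brings countably many \emph{tasks} $(i,\tau,B)$, where $\tau\colon S_i\to T$ is an $\sss$-morphism and $B$ belongs to the exhaustion of $S_i$. Arrange for each task to be treated at some step $m\geq i$, as follows. By (NAP), there are $\cc$-morphisms $a\colon S_m\to V$ and $b\colon T\to V$ with $a\sigma_{i,m}\simeq_Bb\tau$. By (SEP), there is a $\cc$-morphism $c\colon V\to S_{m+1}$ with $S_{m+1}\in\sss$. Set $\sigma_{m,m+1}:=ca$.

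Given a $\cc$-morphism $f\colon S_i\to C$ and a test $P$ in $S_i$, take $B$ in the exhaustion refining $P$. By (SEP), $gf\simeq_B\tau$ for some $g$ in $\cc$ and $\tau$ in $\sss$. The task $(i,\tau,B)$ then yields $cbgf\simeq_Bcb\tau\simeq_B\sigma_{i,m+1}$, so $(cbg)f\simeq_P\sigma_{i,m+1}$.
\end{proof}

\section{Examples}\label{sec:examples}

We now justify the two comments made after the theorem in the introduction. Related phenomena for metric categories are studied in \cite{BK22}, where they motivate the notions of $\sigma$-consistency and free completion.

\subsection{Dependence on the presentation}

Read literally, \cite[Definition~3.25]{CV24} asks a $\cb$-morphism to be induced from \emph{every} presentation of its domain, into some presentation of its codomain. With that reading, (ii) can fail.

\begin{exa}
Let $\cc$ have three objects: two distinct copies $A$ and $B$ of $\overline{\N}=\N\cup\{\infty\}$, and $C=\overline{\N}^2$. Besides identities, its morphisms are the zero map $A\to C$ and the diagonal map $B\to C$. Since $C$ is terminal, $\cc$ is a \Fr\ category with limit $S=C$, and every presentation of $S$ is eventually equal to $C$. The semigroup $D=\overline{\N}$ is presented both by the constant sequence $A$ and by the constant sequence $B$. A morphism $D\to S$ induced from the first is zero, while one induced from the second is not. So no morphism is induced from both.
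\end{exa}

\begin{rmk}
The difference disappears if $\cc\subseteq\dd$ has the almost factorization property for some $\dd$ containing the limit maps of all presentations. In that case the identity map is approximable between any two presentations of a given semigroup. Approximability is then independent of the presentations, and by Lemma~\ref{lma:induced} the two readings agree on countably-based domains. So Theorem~\ref{thm:main} then holds for the literal reading as well.
\end{rmk}

\subsection{A category $\dd$ with too few automorphisms}

The hypotheses placed on $\dd$ in \cite{CV24} do not by themselves allow $\eta$ to be found in $\dd$.

\begin{exa}
Each $\lambda\in(0,\infty)$ acts by multiplication as an automorphism of the $\Cu$-semigroup $[0,\infty]$. For a given test $P$, we have $\lambda\simeq_P\mu$ once $\lambda/\mu$ is close enough to $1$. Choose pairwise disjoint, countable, dense sets $\Lambda_n\subseteq(0,\infty)$ whose union is multiplicatively independent. Let $\cc$ have as objects distinct copies $A_0,A_1,\dots$ of $[0,\infty]$, and as morphisms $A_m\to A_n$, for $m\leq n$, the products $\lambda_m\cdots\lambda_{n-1}$ with $\lambda_r\in\Lambda_r$. By density, $\cc$ is a \Fr\ category, and every path $(\lambda_r)_r\in\prod_r\Lambda_r$ defines a \Fr\ sequence.

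Call two paths equivalent if they eventually agree. For each class $\xi$, choose a path in $\xi$ and adjoin to $\cc$ a new copy $A_\xi$ of its limit, together with the limit maps and their composites with $\cc$-morphisms. Call the resulting category $\dd$. By independence, the morphisms $A_n\to A_\xi$ correspond bijectively to the tails $(\lambda_r)_{r\geq n}$ of paths in $\xi$, and composition is concatenation.

Hence an inductive system in $\dd$ is either eventually constant, or runs along paths of a single class $\xi$. In the latter case it has exactly one cocone in $\dd$. This cocone has vertex $A_\xi$ and is the limit in both $\dd$ and $\Cu$, and every $\dd$-morphism $A_n\to A_\xi$ factors exactly through a term of the system. So $\dd$ has inductive limits, each of its objects is the limit of a $\cc$-sequence, and $\cc\subseteq\dd$ has the almost factorization property.

However, the only $\dd$-automorphism of the \Fr\ limit $A_\xi$ is the identity. Two distinct $\dd$-morphisms $\alpha,\beta\colon A_0\to A_\xi$ fail to compare on some finite set $F$, and then no $\dd$-isomorphism $\eta$ satisfies $\eta\alpha\simeq_F\beta$.
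\end{exa}

\end{document}
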